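\documentclass[twocolumn,amsmath,amssymb]{revtex4-1}
\renewcommand{\theequation}{\thesection.\arabic{equation}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}

\begin{document}

\title{Calorimetric bounds on varying constants entropic--$\Lambda$CDM cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the thermal effects of the horizon term in entropic force cosmology with a varying speed of light $c$ and a varying gravitational constant $G$. The many-fluid equations are solved exactly for arbitrary $c(t)$ and $G(t)$. We show that if the energy supplied by the horizon is heat, so that it creates no particles, then matter acquires the velocity dispersion $\sqrt{\gamma}\,c$, where $\gamma$ is the Hawking temperature coefficient. Published measurements then imply $\gamma<2.4\times10^{-6}$ (CMB spectrum), $\gamma<9.4\times10^{-9}$ (intergalactic temperature) and, for heat delivered in small kicks to collisionless dark matter, $\gamma<1.8\times10^{-10}$ (dwarf galaxies). These bounds hold with $c$ and $G$ varying together. The last one improves the limit $7\times10^{-4}$ found for this model from distance data by over six orders of magnitude, and lies almost five orders below the level at which such data lose sensitivity. For constant particle masses and $c\propto a^{n}$ we also obtain $-1.9\times10^{-10}<n<0.9\times10^{-10}$. The method extends to other horizon entropies. Models with adiabatic particle creation are not constrained by it.
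\end{abstract}

\maketitle

\section{Introduction}
\label{intro}
\setcounter{equation}{0}

The accelerated expansion of the universe \cite{SN} is described well by a cosmological constant, whose value remains unexplained. One line of attack on this problem starts from the entropy and the temperature of horizons \cite{BH} and from their relation to the Einstein equations \cite{Jacobson}. In entropic force cosmology \cite{Easson,Komatsu} the Hubble horizon supplies heat to the bulk, and this adds driving terms to the Friedmann equations. Their size is set by the coefficient $\gamma$ in the horizon temperature, originally expected to be of order unity. The simplest versions have difficulties with the expansion history and with structure formation \cite{critics}.

D\c{a}browski, Gohar and Salzano \cite{DGS} extended the framework to varying $c$ and $G$ and included a vacuum component. From supernovae, baryon acoustic oscillations and cosmic microwave background (CMB) shift parameters they found $\gamma<0.022$ for varying $G$ and $\gamma<7\times10^{-4}$ for varying $c$, with $\Delta c/c\sim10^{-5}$. For fixed constants, Gohar and Salzano \cite{GS21} later reported $\gamma\lesssim10^{-5}$ at $1\sigma$, sampling $\log\gamma$. In Ref.~\cite{GS24} they introduced a generalized mass-to-horizon relation. They quoted a limit of $10^{-10}$ on a coefficient of the order of $\gamma$, while finding the fit essentially unchanged for all $\gamma<10^{-3}$. We will see that limits below $10^{-5}$ cannot come from the likelihood of distance data. Perturbations of that model have recently been studied in Ref.~\cite{DA26}. Other recent fits \cite{other} concern models with separately conserved fluids, which receive no heat and lie outside our subject.

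These works test the effect of the horizon on gravity. Its effect on the temperature of matter turns out to be far easier to detect, and similar ideas have been used in other contexts. Freese et al.\ \cite{Freese} bounded vacuum decay into photons with the CMB spectrum (see also Refs.~\cite{Lima,Chluba14}). The heating of gas and of solid bodies constrains spacetime discreteness \cite{Dowker} and wave function collapse \cite{Adler}. Velocity diffusion of dark matter fed by a vacuum term was studied by Calogero and Velten \cite{Calogero}, and the energy balance of stars was used to bound $\dot c$ in Ref.~\cite{Racker}. Our phase-space argument adapts that of Tremaine and Gunn \cite{TG}. To our knowledge, such arguments have not been applied to the entropic horizon term.

In this paper we derive the resulting bounds analytically. In Section \ref{field} we obtain the exact heating rate. In Section \ref{solutions} we solve the many-fluid equations and find the sensitivity of distance data. In Section \ref{heating} we calculate the temperature and the phase-space density of the heated matter. Sections \ref{obspar} and \ref{data} compare these with published measurements; no new fit or simulation is involved. Section \ref{conclusions} contains our conclusions.

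\section{Entropic force field equations and the heating rate}
\label{field}
\setcounter{equation}{0}

We consider the spatially flat model which was tested in Ref.~\cite{DGS}. A prime denotes $d/d\ln a$, the present scale factor is $a=1$, and
\be
n=\frac{c'}{c},\qquad q=\frac{G'}{G},\qquad \varepsilon=\rho c^{2},\qquad w=\frac{p}{\varepsilon}.
\ee
For the moment $n$, $q$ and $w$ are arbitrary functions of time. The horizon of radius $c/H$ has the temperature and the entropy
\be
T=\frac{\gamma\hbar H}{2\pi k_B},\qquad S=\frac{\pi k_B c^{5}}{\hbar G H^{2}},
\label{TS}
\ee
with $0\le\gamma<1$, and the Friedmann equation is
\be
(1-\gamma)H^{2}=\frac{8\pi G}{3c^{2}}\,\varepsilon .
\label{Fried}
\ee
The first law $d(\varepsilon V)+p\,dV=T\,dS$ is applied to a comoving volume ($V'=3V$) which momentarily equals $4\pi c^{3}/3H^{3}$. Since $TS/V=\gamma\varepsilon/(1-\gamma)$ by (\ref{TS}) and (\ref{Fried}), it reads
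\be
\varepsilon'+3(\varepsilon+p)=\lambda\varepsilon,\qquad
\lambda\equiv\frac{\gamma}{1-\gamma}\frac{S'}{S}.
\label{total}
\ee
In Ref.~\cite{DGS} the heat is shared among the fluids in proportion to their densities,
\be
\varepsilon_i'+3(\varepsilon_i+p_i)=\lambda\varepsilon_i .
\label{each}
\ee

The rate $\lambda$ can be found in closed form. From (\ref{TS}) and (\ref{Fried}) we have $S\propto c^{7}/(G^{2}\varepsilon)$, so that (\ref{total}) gives
\be
\frac{S'}{S}=7n-2q+3(1+w)-\lambda .
\ee
Inserting this into the definition of $\lambda$ we get
\be
\lambda=\gamma\left[3(1+w)+7n-2q\right].
\label{lambda}
\ee
This is exact. For slowly varying constants each fluid gains the fraction $4\gamma$ of its total energy per e-fold in the radiation era, and $3\gamma$ in the matter era. The total energy includes the rest energy, which is the origin of the strong bounds below.

\section{Gravitational thermodynamics -- many-fluid solutions}
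\label{solutions}
\setcounter{equation}{0}

Let $\Omega_i=\varepsilon_{i0}/\varepsilon_0$, so that $\sum_i\Omega_i=1$, and define
\be
U(a)=\sum_i\Omega_i\exp\left[-3\int_1^a(1+w_i)\frac{d\tilde a}{\tilde a}\right].
\ee
For dust, radiation and vacuum, $U=\Omega_m a^{-3}+\Omega_r a^{-4}+\Omega_v$. Equation (\ref{each}) multiplies every density by a common factor $\Phi$, with $\Phi'/\Phi=\lambda$. This factor cancels in $w$, and so $U'/U=-3(1+w)$. Now (\ref{lambda}) integrates to
\be
\Phi=\left[\frac{(c/c_0)^{7}}{(G/G_0)^{2}\,U}\right]^{\gamma},
\ee
and (\ref{Fried}) with $\varepsilon=\varepsilon_0U\Phi$ gives
\be
\frac{H^{2}}{H_0^{2}}=\left(\frac{c}{c_0}\right)^{7\gamma-2}
\left(\frac{G}{G_0}\right)^{1-2\gamma}U^{1-\gamma}.
\label{Hexact}
\ee
For one fluid this reproduces the expansion laws of Section IV of Ref.~\cite{DGS}. It differs from the many-fluid formula printed there, which has the exponent $(1-\gamma)/(1-2\gamma)$ in place of $1-\gamma$. That formula uses $\rho_i\propto H^{2\gamma/(1-\gamma)}$, whereas (\ref{each}) integrates to $\rho_i\propto H^{-2\gamma/(1-\gamma)}$. For $n=q=0$ the difference reverses the sign of $\gamma$ at first order.

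The solution (\ref{Hexact}) shows how far distance data can go. Take dust, radiation and vacuum with $n=q=0$ and fixed $\Omega_i$ and $H_0$. Since $1\le U\le(1+z)^{4}$,
\be
0\le-\frac{\partial\ln H}{\partial\gamma}=\frac12\ln U\le2\ln(1+z).
\label{sens}
\ee
To first order in $\gamma$, every distance out to decoupling, $z_*\simeq1090$, therefore grows by a fraction of at most $14\gamma$. The sound horizon is an integral over $0<a<a_*$ with the weight $[(1+R)(a+a_{eq})]^{-1/2}$, where $R\le0.62$ is the baryon loading and $a_{eq}\simeq1/3400$. The weight varies by a factor below $2.6$, so the weighted mean of $\ln(a_*/a)$ is below $2.6$. The sound horizon thus grows by at most $2(7.0+2.6)\gamma<20\gamma$, and ratios of these lengths also change by less than $20\gamma$.

The best measured ratio is the CMB acoustic scale, known to $3\times10^{-4}$ \cite{Planck}. It moves by less than one standard deviation for
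\be
\gamma<1.5\times10^{-5}.
\label{floor}
\ee
The same order of magnitude holds for the $H^2$ models of Refs.~\cite{GS21,GS24}, whose densities scale as $a^{-3(1+w_i)(1-\gamma)}$. Much smaller limits obtained by sampling a logarithm reflect the range sampled.

\section{Gravitational thermodynamics -- heating of matter}
\label{heating}
\setcounter{equation}{0}

From now on we use the ans\"atze $c=c_0a^{n}$ and $G=G_0a^{q}$ of Ref.~\cite{DGS}, with both exponents free. The field equations do not say in which form a fluid stores the energy it receives. We make two assumptions about this.

(A) {\it The term $T\,dS$ is heat.} It creates no particles, and rest energies change only through $c$, as $mc^{2}\propto a^{r}$. Here $r=2n$ for constant masses and $r=0$ for constant rest energies.

(B) {\it The heat arrives in small portions.} A slow particle receives many small, independent and isotropic kicks, at a rate which does not depend on its velocity.

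Assumption (A) is the usual meaning of the first law for a closed system. In entropic cosmology particle creation is described by a separate term with its own rate (Eqs.~(23)--(25) of Ref.~\cite{GS21}), and this term is absent from (\ref{total}). Both assumptions are suggested by the horizon temperature, since $k_BT<10^{-22}$ eV at all the epochs which matter below. They are nevertheless assumptions, and we state for each bound which of them it needs.

\subsection{Temperature}

A nonrelativistic gas with number density $\mathcal N\propto a^{-3}$ has
\be
\varepsilon_i=\mathcal N mc^{2}\left(1+\tfrac32\theta\right),\qquad p_i=\mathcal N mc^{2}\theta ,
\ee
where $\theta=\sigma^{2}/c^{2}$ and $\sigma$ is the one-dimensional velocity dispersion. Substitution into (\ref{each}) gives
\be
\theta'+2\theta=\tfrac23\,\ell\left(1+\tfrac32\theta\right),\qquad \ell\equiv\lambda-r .
\label{theta}
\ee
We drop the last factor, since $\theta\ll1$. By (\ref{lambda}), the net heating rate is
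\be
\ell(a)=\ell_0+3\gamma\left[w(a)-w_0\right],
\label{ell}
\ee
where
\be
\ell_0=\gamma\left[3(1+w_0)+7n-2q\right]-r
\label{ell0}
\ee
is its present value. Three consequences follow.

First, exactly pressureless matter requires $\ell\equiv0$. Since $w$ changes with time, (\ref{ell}) then forces $\gamma=0$. A model with $\gamma>0$ and exact dust, as used in the distance fits, therefore tacitly creates particles or rest mass.

Second, in the matter era with $n=q=0$ we have $\ell=3\gamma$, and (\ref{theta}) gives
\be
\theta=\gamma+{\rm const}\times a^{-2}.
\ee
Matter approaches $\sigma=\sqrt\gamma\,c$, whatever its particle mass and initial temperature. For $\gamma=7\times10^{-4}$ this is about $8000$ km/s.

Third, varying constants cannot hide the heating. Under (B) the velocities diffuse with a coefficient $D$, and the kinetic energy per unit mass grows at the rate $3D$. Hence
\be
D=\tfrac13\,\ell Hc^{2}.
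\label{D}
\ee
A particle at rest has no kinetic energy to lose, so $D\ge0$. A model which is valid up to the present must then have
\be
\ell_0\ge0 .
\label{positive}
\ee
For $r\le0$ this already follows from the second law $S'\ge0$. The parameters $n$, $q$ and $r$ enter (\ref{ell}) only through $\ell_0$, so that
\be
\ell(a)\ge3\gamma\left[w(a)-w_0\right]
\ee
for all their values. They may cancel the heating today, but not in the matter era.

\subsection{Phase-space density}

The dark matter dispersion at early times is not observed directly, but it leaves a permanent record. Let $\mathcal F({\bf x},{\bf v},t)$ be the mass of collisionless dark matter per unit volume of position and velocity space. We neglect the relative change of $m$ and $c$, which is below $10^{-6}$ (Section \ref{obspar}). Under (B),
\be
\partial_t\mathcal F+{\bf v}\cdot\nabla_x\mathcal F-\nabla_x\phi\cdot\nabla_v\mathcal F
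=D\,\nabla_v^{2}\mathcal F ,
\label{FP}
\ee
where $\phi$ is the gravitational potential. At a maximum of $\mathcal F$ both gradients vanish and the right-hand side is not positive. By the maximum principle, $\max\mathcal F$ never grows. This holds for any $\phi$, and so through collapse, mergers and baryonic feedback. It also holds if $D\ge0$ takes a different value inside bound systems, or vanishes there.

It remains to bound $\mathcal F$ at one moment $a_h$ before structures form. We follow an element of the flow and treat its density $\rho$ and its velocity gradient $L(t)$ as uniform across it. This is exact in the Friedmann background, where $L=H\openone$, and it includes the local compression and shear due to perturbations. The velocity ${\bf u}$ relative to the flow obeys $\dot{\bf u}=-L{\bf u}$ between kicks, and $\dot\rho=-\rho\,{\rm tr}L$. Thus ${\bf u}$ is the sum of a linear image of its value at an initial moment $a_i$ and of an independent Gaussian vector. The covariance $\Sigma$ of the latter vanishes at $a_i$ and satisfies
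\be
\dot\Sigma=-L\Sigma-\Sigma L^{T}+2D\openone .
\ee
A probability distribution convolved with a Gaussian cannot exceed the maximum of that Gaussian. For any initial velocities we therefore have
\be
\mathcal F\le\frac{\rho}{\sqrt{(2\pi)^{3}\det\Sigma}}=(2\pi Q)^{-3/2},
\label{FQ}
\ee
where $Q\equiv(\det\Sigma)^{1/3}\rho^{-2/3}$. Since $d\ln\det\Sigma/dt=-2\,{\rm tr}L+2D\,{\rm tr}\,\Sigma^{-1}$, the flow cancels from $\dot Q/Q$:
\be
\dot Q=\tfrac23DQ\,{\rm tr}\,\Sigma^{-1}\ge2D\rho^{-2/3}.
\label{Qdot}
\ee
The last step is the inequality between the arithmetic and the geometric mean, ${\rm tr}\,\Sigma^{-1}\ge3(\det\Sigma)^{-1/3}$.

Suppose that between $a_i$ and $a_h$ we have $\ell\ge\ell_*$ and $\rho\le\Delta\rho_{c0}a^{-3}$, where $\rho_{c0}$ is the present mean density of dark matter and $\Delta$ is a constant. Integrating (\ref{Qdot}) with (\ref{D}) we obtain
\be
Q(a_h)\ge\frac{\ell_*c^{2}\,(a_h^{2}-a_i^{2})}{3\,(\Delta\rho_{c0})^{2/3}} .
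\ee
If a phase-space density $\mathcal F_{obs}$ is observed today, then (\ref{FQ}) and the maximum principle require $\mathcal F_{obs}\le[2\pi Q(a_h)]^{-3/2}$, that is
\be
\ell_*\le\frac{3}{2\pi c^{2}(a_h^{2}-a_i^{2})}
\left(\frac{\Delta\rho_{c0}}{\mathcal F_{obs}}\right)^{2/3}.
\label{master}
\ee
A coarse-grained $\mathcal F_{obs}$ may be used, because averaging cannot raise a maximum. Neither the particle mass nor the production mechanism appears in (\ref{master}).

\subsection{Other horizon entropies}

For constant $c$ and $G$, other entropies lead to $H^{2}=8\pi G\rho/3+f(H)$, with the same $f$ in the acceleration equation \cite{GS21,GS24}. Then $(H^{2})'=-8\pi G(\varepsilon+p)/c^{2}$, and differentiation of the Friedmann equation gives
\be
\varepsilon'+3(\varepsilon+p)=3\nu(\varepsilon+p),\qquad \nu\equiv\frac{df}{d(H^{2})}.
\ee
References \cite{GS21,GS24,DA26} apply this equation to each fluid. The results above then hold with $\ell=3\nu$. For $f=\gamma H^{2}+{\rm const}$ we have $\ell=3\gamma$. For the mass-to-horizon relation $M\propto(c/H)^{N}$ we have $f\propto H^{3-N}$, and
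\be
\ell=\tfrac32(3-N)\,\Omega_e(a),\qquad \Omega_e\equiv f/H^{2}.
\label{MHR}
\ee

\section{Observational Parameters}
\label{obspar}
\setcounter{equation}{0}

We adopt rounded values close to those of Ref.~\cite{Planck}: $H_0=68$ km s$^{-1}$ Mpc$^{-1}$, $\Omega_m=0.31$, $w_0=-0.69$, $\Omega_bh^{2}=0.0224$, $\Omega_ch^{2}=0.120$ and $z_{eq}=3400$. They give $\rho_{c0}=3.33\times10^{-8}M_\odot\,{\rm pc}^{-3}$.

As in Ref.~\cite{DGS}, the fine structure constant is $\alpha\propto1/c$. The optical clock result $\dot\alpha/\alpha=(1.8\pm2.5)\times10^{-19}\,{\rm yr}^{-1}$ \cite{clock} then means
\be
n=(-2.6\pm3.6)\times10^{-9}.
\label{nclock}
\ee
Lunar laser ranging gives $\dot G/G=(-5.0\pm9.6)\times10^{-15}\,{\rm yr}^{-1}$ \cite{LLR}, or $|q|<4\times10^{-4}$. We use these known limits only to drop small corrections. In particular, (\ref{ell0}) becomes
\be
\ell_0=0.93\,\gamma-r .
\label{ell0num}
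\ee
All the limits used below are at $95\%$ confidence or at two standard deviations.

\section{Data Analysis}
\label{data}
\setcounter{equation}{0}

\subsection{Cosmic Microwave Background spectrum}

This bound concerns only photons, and so it also applies if matter is exact dust. A blackbody has $\varepsilon\propto\hbar c\,\mathcal N^{4/3}$. If the horizon adds no photons, (\ref{each}) raises their energy above this value at the fractional rate $\lambda-n$. The resulting chemical potential is well approximated by \cite{Chluba13}
\be
\mu=1.401\int_0^\infty(\lambda-n)\,(1-A)\,B\,\frac{dz}{z},
\label{mu}
\ee
where
\be
A=e^{-(z/z_1)^{1.88}},\qquad B=e^{-(z/z_2)^{5/2}},
\ee
$z_1=5.8\times10^{4}$ and $z_2=1.98\times10^{6}$. Above $z\simeq3\times10^{5}$ Compton scattering erases the spectral shape of the input. Below that redshift (\ref{mu}) assumes that the heat reaches the photons by soft scattering.

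We have $(1-A)B\ge B-A$, and
\be
\int_0^\infty(B-A)\frac{dz}{z}=\ln\frac{z_2}{z_1}+C_E\left(\frac1{1.88}-\frac25\right)=3.606,
\ee
where $C_E=0.5772$ is the Euler constant. At these redshifts $\lambda=\gamma[4-z_{eq}/(z+z_{eq})]$. The second term contributes to the integral, in units of $\gamma$, at most
\be
z_{eq}\int_0^\infty(1-A)\frac{dz}{z^{2}}
=\frac{z_{eq}}{z_1}\,\Gamma\!\left(1-\frac1{1.88}\right)=0.111 .
\ee
The term with $n$ changes $\mu$ by less than $10^{-7}$. Therefore
\be
\mu\ge1.401\,(4\times3.606-0.111)\,\gamma\simeq20\,\gamma .
\ee
The FIRAS data give $|\mu|<4.7\times10^{-5}$ \cite{FIRAS}, and so
\be
\gamma<2.4\times10^{-6}.
\label{bCMB}
\ee
By (\ref{Hexact}), the expansion is then that of $\Lambda$CDM to much better accuracy than we need.

\subsection{Intergalactic medium}

Gaikwad et al.\ \cite{Gaikwad} measured the temperature $T_b$ of gas at the mean density for $2\le z\le4$. It stays well above $5000$ K and peaks at $14750\pm1322$ K. We use $T_b<17400$ K. The mean particle mass is $0.59\,m_p$, so that
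\be
\theta_b=\frac{k_BT_b}{0.59\,m_pc^{2}}<2.71\times10^{-9}.
\label{thetab}
\ee
As usual \cite{HuiGnedin}, we follow an element which expands with the Hubble flow. Photoheating is positive and can be dropped, and (\ref{theta}) turns into
\be
\theta_b'+(2+\kappa)\theta_b\ge\tfrac23\,\ell ,
\label{IGM}
\ee
where $\kappa H$ is the radiative loss rate per unit thermal energy.

The largest $\kappa$ occurs for $z=4$ and $T_b=5000$ K. There $H=1.38\times10^{-17}\,{\rm s}^{-1}$ and $\mathcal N_e=2.76\times10^{-5}\,{\rm cm}^{-3}$. For each hydrogen nucleus there are $0.081$ helium nuclei, $1.16$ electrons and $2.24$ particles in all. Compton cooling on the CMB gives
\be
\kappa_C=\frac{8\sigma_T\varepsilon_{CMB}}{3m_ecH}\,\frac{1.16}{2.24}=0.64 .
\ee
The recombination coefficients are $\alpha_H=6.8\times10^{-13}$ and $\alpha_{He}=3.5\times10^{-12}\,{\rm cm^{3}\,s^{-1}}$, and a recombination removes on average less than $k_BT_b$ \cite{Osterbrock}. Hence
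\be
\kappa_{rec}\le\frac{\mathcal N_e(\alpha_H+0.081\,\alpha_{He})}{1.5\times2.24\,H}=0.57 .
\ee
Free-free emission adds $0.17$ for a Gaunt factor of $1.5$, and collisional cooling is negligible in this highly ionized gas \cite{Osterbrock,HuiGnedin}. Thus $\kappa<3/2$.

Integrating (\ref{IGM}) from $a=1/5$, where $\theta_b\ge0$, to $a=1/3$ we get
\be
\theta_b(1/3)\ge\frac23\int_{1/5}^{1/3}(3a)^{7/2}\,\ell\,\frac{da}{a}.
\label{IGMint}
\ee
In this interval $w\ge-0.076$, so that $\ell\ge\ell_0+1.84\gamma$ by (\ref{ell}). The remaining factor is $(4/21)(1-0.6^{7/2})>0.158$. With (\ref{thetab}) we find
\be
\ell_0+1.84\,\gamma<1.72\times10^{-8},
\ee
and (\ref{positive}) gives
\be
\gamma<9.4\times10^{-9}.
\label{bIGM}
\ee
For $r=0$, Eq.~(\ref{ell0num}) improves this to $6.3\times10^{-9}$. Nothing has been assumed here about the nature of dark matter.

\subsection{Dwarf spheroidal galaxies}

Alvey et al.\ \cite{Alvey} inferred the coarse-grained phase-space density of dark matter in dwarf spheroidals from a Jeans analysis, with a Gaussian model of the dark matter velocities. They express the result as a limit $m\ge0.41$ keV$/c^2$ on a relativistically decoupled thermal fermion. With two internal states such a particle has $\max\mathcal F=m^{4}/(2\pi\hbar)^{3}$. Their measurement therefore means
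\be
\mathcal F_{obs}\ge1.45\times10^{-5}\,M_\odot\,{\rm pc}^{-3}\,({\rm km/s})^{-3}.
\ee

We apply (\ref{master}) with $a_i=1/1100$ and $a_h=1/50$. At $a_h$ the standard root mean square density contrast is about $0.2$ on the scale of $10^{6}M_\odot$, and smaller on larger scales. We take $\Delta=2$. This is our one further assumption:

(C) {\it Dark matter is a collisionless gas, and the material of the dwarfs stayed below twice the mean density until $1+z=50$.}

Between $a_i$ and $a_h$ we have $w\ge0$, so that we may put $\ell_*=\ell_0+2.07\gamma$. Since $(\Delta\rho_{c0}/\mathcal F_{obs})^{2/3}\le0.0277\,({\rm km/s})^{2}$, Eq.~(\ref{master}) becomes
\be
\ell_0+2.07\,\gamma=3\gamma-r<3.7\times10^{-10}.
\label{strip}
\ee
Together with (\ref{positive}) this gives our main bound
\be
\gamma<1.8\times10^{-10},
\label{bDM}
\ee
which improves to $1.3\times10^{-10}$ for $r=0$. The bound scales as $a_h^{-2}(\Delta/\mathcal F_{obs})^{2/3}$. Stopping at $1+z=100$ would weaken it by a factor of $4$, and a tenfold smaller $\mathcal F_{obs}$ by a factor of $4.6$.

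For constant masses, $r=2n$, the same inequalities bound the speed of light. From (\ref{strip}) and $\gamma\ge0$ we have $2n>-3.7\times10^{-10}$. From (\ref{positive}), (\ref{ell0num}) and (\ref{bDM}) we have $2n\le0.93\gamma<1.7\times10^{-10}$. Hence
\be
-1.9\times10^{-10}<n<0.9\times10^{-10}.
\label{bn}
\ee
A falling $c$ releases rest energy as heat, while a growing $c$ needs energy which only the horizon can supply.

\subsection{Terrestrial heat flow}

None of the bounds above requires the heating to act inside bound objects. If it does act there at the cosmic rate, the Earth receives the power $\ell_0H_0M_\oplus c^{2}=1.18\times10^{24}\,\ell_0$ W. Its measured heat loss is $47\pm2$ TW \cite{Davies}. Provided its interior is not accumulating heat, this gives $\ell_0<4.4\times10^{-11}$, or $\gamma<5\times10^{-11}$ for $r=0$. The homogeneous field equations do not imply such local heating, so we keep this limit apart from the main result.

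\subsection{Results}

\begin{table*}
\caption{Upper limits on the Hawking temperature coefficient. In the last four rows $c$ and $G$ may vary together.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{llcc}
Data & Assumptions & $r=2n$ & $r=0$\\
\hline
Distances \cite{DGS} & only $G$ varies & \multicolumn{2}{c}{$2.2\times10^{-2}$}\\
Distances \cite{DGS} & only $c$ varies & \multicolumn{2}{c}{$7\times10^{-4}$}\\
Distances \cite{GS21} & fixed constants, logarithmic prior & \multicolumn{2}{c}{$\sim10^{-5}$}\\
\hline
CMB spectrum & photons are heated, not created & $2.4\times10^{-6}$ & $2.4\times10^{-6}$\\
Intergalactic medium & (A), (B) for baryons & $9.4\times10^{-9}$ & $6.3\times10^{-9}$\\
Dwarf galaxies & (A), (B), (C) for dark matter & $1.8\times10^{-10}$ & $1.3\times10^{-10}$\\
Earth & (A), heating inside bound objects & -- & $5\times10^{-11}$\\
\end{tabular}
\end{ruledtabular}
\end{table*}

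The limits are collected in Table \ref{tab}. The three cosmological ones use different fluids, epochs and data, and each is stronger than distance measurements can provide. We draw the following conclusions:
\begin{itemize}
\item the bound (\ref{bDM}) improves the two limits of Ref.~\cite{DGS} by factors of about $4\times10^{6}$ and $10^{8}$, and it lies a factor of $8\times10^{4}$ below the sensitivity (\ref{floor});

\item for constant masses, (\ref{bn}) gives $|\Delta c/c|<8\times10^{-11}$ between $z=2$ and $z=1$, compared with $10^{-5}$ in Ref.~\cite{DGS}. The interval (\ref{bn}) is about fifty times narrower than the $2\sigma$ clock interval from (\ref{nclock}). It relies on the energy balance of this model, and there is no such bound on $n$ if $r=0$;

\item the result does not hinge on equal sharing within matter. Let $r=0$, and let baryons and dark matter be heated with constant coefficients $\gamma_b,\gamma_c\ge0$, where $\gamma=0.16\gamma_b+0.84\gamma_c$. The gas bounds $\gamma_b$ and the dwarfs bound $\gamma_c$, so that $\gamma<1.2\times10^{-9}$ for every such division;

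\item for $f=\gamma H^{2}+{\rm const}$, which is the Bekenstein model of Ref.~\cite{GS21} without matter creation, the last column of Table \ref{tab} applies unchanged;

\item if the mass-to-horizon term (\ref{MHR}) is the dark energy, then (B) requires $N\le3$. With the observed expansion rate, $\Omega_e\ge0.69H_0^{2}/H^{2}\ge0.076(3a)^{3}$ for $1/5\le a\le1/3$. Equation (\ref{IGMint}) gives $\theta_b(1/3)\ge0.0112(3-N)$, and so
\be
0\le3-N<2.5\times10^{-7}.
\ee
The published intervals for $N$, summarized in Ref.~\cite{DA26}, have widths of order unity, and that work explores $2.8\le N\le2.9999$. None of the latter values is viable if the exchanged energy is heat.
\end{itemize}

The bounds do not cover every way of completing the field equations. The matter bounds are avoided if the energy appears as new particles at rest or as additional rest mass. To avoid (\ref{bCMB}) as well, photons must be created at the fractional rate $3\lambda/4$ with a matching spectrum. This is the adiabatic creation of Ref.~\cite{Lima}, which needs fine tuning \cite{Chluba14}, and for it we do not improve on distance data. One could also abandon (\ref{each}) and give all the heat to the vacuum. For constant $c$ and $G$ the change of the vacuum density then cancels $\gamma H^{2}$ in (\ref{Fried}), and the model is exactly $\Lambda$CDM.

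\section{Conclusions}
\label{conclusions}

In this paper we have followed the heat which the horizon supplies in varying constants entropic cosmology. We found its rate in closed form and solved the many-fluid equations for arbitrary $c(t)$ and $G(t)$. We then showed that conserved particles which receive this heat approach the velocity dispersion $\sqrt\gamma\,c$, and that power-law variation of the constants cannot cancel the heating in the matter era. The heating imposes a ceiling on the phase-space density of dark matter which survives structure formation.

Distance data compare the heat with the rest energy of matter, whereas thermal data compare it with a kinetic energy which is some nine orders of magnitude smaller. Under the stated assumptions, the CMB spectrum, the intergalactic gas and the dwarf galaxies give $\gamma<2.4\times10^{-6}$, $9.4\times10^{-9}$ and $1.8\times10^{-10}$, respectively. For constant masses the dwarfs also give $|\Delta c/c|<8\times10^{-11}$ over $1<z<2$. An entropic term of this kind which is large enough to be seen in the expansion history must therefore come with a mechanism that turns its energy into particles or rest mass.

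\end{document}
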